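\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbb{H}}
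\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mss}{\mathcal{M}^{ss}_{g,n}}
\newcommand{\wl}{\omega^{log}}
\newcommand{\Higgs}{\mathit{Higgs}}
\newcommand{\GHiggs}{\mathit{GHiggs}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Hitchin fibrations with arbitrary residues\\ over stable pointed curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semistable meromorphic Higgs bundles whose residues lie in the closures of arbitrary conjugacy classes. We extend their moduli space over the stack of stable pointed curves, with a flat and proper Hitchin morphism onto a bundle of affine spaces. There is no restriction on the genus, rank, degree or eigenvalues; in some degenerate cases of genus at most one, the statement holds up to nilpotents. For primitive numerical data we also construct a parabolic version with smooth total space, in which the eigenvalues vary together with the curve.
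\end{abstract}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $0$, with marked points $\sigma_1,\dots,\sigma_n$. We assume $n\geq 1$ and $2g-2+n>0$, and we write $\wl=\omega_C(\sum\sigma_i)$. A meromorphic Higgs bundle is a vector bundle $E$ with a map $\phi:E\to E\otimes\wl$. The semistable ones of rank $N$ and Euler characteristic $\chi$ have a Poisson moduli space. Its symplectic leaves are cut out by the conjugacy classes of the residues of $\phi$ \cite{Bot,Mar}.

Fix conjugacy classes $\cO=(\cO_1,\dots,\cO_n)$ in $\mathfrak{gl}_N$ whose traces add up to zero. Let $\Higgs^{\cO}\to\cM_{g,n}$ be the relative moduli space of semistable Higgs bundles whose $i$-th residue lies in the closure $\overline{\cO}_i$. The characteristic polynomial defines a proper Hitchin morphism $H$ from $\Higgs^{\cO}$ to the vector bundle $\cA$ with fibers $\bigoplus_{j=1}^NH^0(C,(\wl)^{j})$. The expected dimension of its image over a curve is
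\[
p=N^2(g-1)+1+\tfrac12\sum_i\dim\cO_i .
\]
We say that $(\cO,\chi)$ is \emph{of expected dimension} if the image of $H$ over the geometric generic point of $\cM_{g,n}$ is nonempty and has dimension $p$.

The bundle $\cA$ extends to the Deligne--Mumford compactification $\Mbar$, and one would like to extend the whole fibration. For nilpotent classes, Balasubramanian, Distler and Donagi \cite{BDD} extended the base under a vanishing hypothesis. Donagi and Fernandez Herrero \cite[Thm.~1(2)]{DH} then stated the existence of a flat and proper extension of $H$ over that base. They asked for the extension to non-nilpotent residues. Our first result provides it.

\begin{introthm}[=Theorem \ref{thm:main} and Corollary \ref{cor:expected}]\label{intro:main}
Let $(\cO,\chi)$ be of expected dimension. This is automatic if $g\geq2$, if $g=1$ and some $\cO_i$ is not scalar, or if $\Higgs^{\cO}$ contains a stable point. Then the following hold.
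\begin{enumerate}[(1)]
\item The closure $\cA^{\cO}\subset\cA$ of the image of $H$ is an affine bundle of rank $p$ over $\Mbar$.
\item The family $\Higgs^{\cO}$ has a flat extension $\GHiggs^{\cO}\to\Mbar$, which is a relative good moduli space of Gieseker Higgs bundles with residues in the $\overline{\cO}_i$. The Hitchin morphism $H:\GHiggs^{\cO}\to\cA^{\cO}$ is flat, proper and surjective.
\end{enumerate}
\end{introthm}

The hypothesis is clearly necessary for (1). The cases that it excludes have genus at most one and no stable points. They reduce to Theorem \ref{intro:main} as follows, with symmetric powers taken relative to the moduli of curves.

\begin{introthm}[=Theorem \ref{thm:excess}]\label{intro:excess}
Let $(\cO,\chi)$ be arbitrary, with $\Higgs^{\cO}\neq\emptyset$. There are data $(\cO',\chi')$ of expected dimension, an integer $e\geq1$ and a bijective closed immersion $\Sym^e\Higgs^{\cO'}\to\Higgs^{\cO}$ such that
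\[
\Sym^eH:\ \Sym^e\GHiggs^{\cO'}\longrightarrow\Sym^e\cA^{\cO'}
\]
is a flat and proper morphism onto a bundle of affine spaces over $\Mbar$.
\end{introthm}

We can also add flags at the marked points and let the eigenvalues vary. Let $\beta$ record the rank and the multiplicities of the eigenvalues, and let $\fm_\beta$ be the vector space of eigenvalues allowed by the residue theorem.

\begin{introthm}[=Theorem \ref{thm:smooth}]\label{intro:smooth}
Suppose that the vector $(\beta,\chi)$ is primitive. For small generic weights, the moduli space of stable parabolic Gieseker Higgs bundles over $\Mbar\times\fm_\beta$ is smooth over $k$. The singularities of its fibers are products of normal crossings. If it is nonempty, its Hitchin morphism is flat and proper onto an affine bundle over $\Mbar\times\fm_\beta$.
\end{introthm}

The objects at the boundary are those of \cite{DH}.

\begin{defn}\label{defn:gieseker}
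Let $C$ be a semistable pointed curve with stabilization $\varphi:C\to\overline C$. A vector bundle $E$ on $C$ is a \emph{Gieseker bundle} if $\varphi^*\varphi_*E\to E$ is surjective, $\det E$ is $\varphi$-ample, and $\varphi_*E$ is torsion-free. A \emph{Gieseker Higgs bundle} is such a pair $(C,E)$ with a map $\phi:E\to E\otimes\wl$.
\end{defn}

These bundles go back to Gieseker \cite{Gie}, Nagaraj--Seshadri \cite{NS} and Schmitt \cite{Sch}. Higgs fields on them, without residue conditions, were studied in \cite{BBN,Das,BDP}. Arbitrary residues on a fixed smooth curve were treated by Lee and Lee. They show that the Hitchin bases form an affine bundle over $\fm_\beta$ under the hypothesis of \cite{BDD} (see \cite{LL1}), and they study the parabolic integrable system for primitive data \cite{LL2}. The reduction in Theorem \ref{intro:excess} is an analogue of Crawley-Boevey's decomposition of quiver varieties \cite{CB2}; see \cite{Shu} for related results on character varieties.

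Theorem \ref{intro:main} also repairs the nilpotent case. The statement of \cite[Thm.~1(2)]{DH} needs a hypothesis in low genus (Example \ref{ex:elliptic}). Its proof rests on the flatness of a residue morphism, and this fails over curves with a rational tail, even for $g\geq2$ (Example \ref{ex:tail}). We do not use that flatness. Instead we replace the polarization $\omega^{log}$ by a generic one, which changes nothing over smooth curves.

The proof has two new ingredients. The first is a bound for the dimension of the set of characteristic polynomials of semistable Higgs sheaves on a nodal curve, in terms of their Jordan--H\"older factors (Proposition \ref{prop:image}). It plays the role of the stratification by representation type in \cite{CB1}. The second is a construction of the base that needs no boundary twists and no vanishing theorem (Theorem \ref{thm:base}). For a generic curve and generic eigenvalues the base is a linear system. Every limit of that linear system is spanned by the Hitchin image of an auxiliary smooth moduli stack. The limit therefore does not depend on the direction of approach, and the base extends by Zariski's main theorem.

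\medskip
\noindent\textbf{Open problems.} We do not know whether the closed immersion in Theorem \ref{intro:excess} is always an isomorphism. We also do not determine the singularities of $\GHiggs^{\cO}$ over the boundary.

\section{Gieseker Higgs bundles and their moduli spaces}

In this section we choose the stability condition and construct the ambient moduli space.

\subsection{Notation}

Single curves are defined over algebraically closed extensions of $k$. The \emph{generic curve} is the geometric generic point of $\cM_{g,n}$. The stack $\Mss$ of semistable pointed curves is smooth, and the stabilization $\Mss\to\Mbar$ is flat of pure relative dimension $0$. Dimensions of stacks take automorphisms into account, so that $\dim B\Gm=-1$. Moduli spaces are relative to $\Mbar$ and are constructed \'etale locally on it. We view points of $\cA$ as monic polynomials $\lambda^N+a_1\lambda^{N-1}+\dots+a_N$.

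A \emph{Higgs sheaf} on a stable curve $C=\bigcup_v C_v$ is a torsion-free sheaf $F$ with a map $\phi:F\to F\otimes\wl$. Its \emph{multirank} $r(F)=(r_v)$ need not be constant, and some $r_v$ may vanish. It has a characteristic polynomial on the normalization of each component.

\subsection{Generic polarizations}

A \emph{rational tail} is a connected subcurve of arithmetic genus $0$ that meets the rest of the curve in a single node. The rational tails carrying a given set $S$ of markings sweep out a divisor $\cC_S$ on the universal curve. On a fiber with such a tail, $\sO(\cC_S)$ has degrees $-1$ and $1$ on the two components through the node. All its other degrees on components of fibers are zero.

Let $\Pi$ be the $\mathbb Q$-vector space of formal combinations of $\omega$, the $\sO(\sigma_i)$ and the $\sO(\cC_S)$. For $L\in\Pi$ and a multirank $r$, put $\langle L,r\rangle=\sum_vr_v\deg L|_{C_v}$.

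\begin{defn}[Balanced multiranks]
A multirank $r$ is \emph{balanced} if there is a number $\rho$ such that $\langle L,r\rangle=\rho\deg L$ for all $L\in\Pi$.
\end{defn}

Explicitly, this means:
\begin{enumerate}[({B}1)]
\item $r_v=\rho$ on every component that carries a marking;
\item $r$ takes the same value on the two sides of every node that bounds a rational tail;
\item $\sum_vr_v\deg\omega_C|_{C_v}=(2g-2)\rho$.
\end{enumerate}
If $r\neq0$, then $\rho$ is a positive integer, because $\wl$ is ample. If $g\leq1$, every component is joined to a marked one through nodes as in (B2). So \emph{for $g\leq 1$, balanced multiranks are constant}.

Put $\mu=\chi/N$. If $r$ is not balanced, then $\langle-,r\rangle$ is not constant on the hyperplane $\{\deg=\mu\}\subset\Pi$. There are finitely many dual graphs. We can therefore fix $\eta\in\Pi$ of degree $\mu$ such that
\[
\langle\eta,r\rangle\notin\mathbb Z\quad\text{for every unbalanced multirank $r$ with all $r_v\leq N$.}
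\]

\begin{defn}[Semistability]
A Higgs sheaf $F$ is \emph{semistable} if $\chi(F)=\langle\eta,r(F)\rangle$ and $\chi(G)\leq\langle\eta,r(G)\rangle$ for all $\phi$-invariant subsheaves $G$. It is \emph{stable} if moreover $F\neq0$ and the inequality is strict for $0\neq G\neq F$.
\end{defn}

On a smooth curve this is the usual notion for slope $\mu$. In general it is Simpson's semistability of $F\otimes(\wl)^c$ for the polarization $\eta+c\,\wl$, where $c\gg0$. Thus semistable Higgs sheaves form an abelian category of finite length, whose simple objects are the stable ones. By the choice of $\eta$, \emph{every Jordan--H\"older factor of a semistable sheaf of ranks at most $N$ is balanced, and has Euler characteristic $\mu\rho$}.

\subsection{The moduli space}

Let $\sX$ be the stack of stable pointed curves with a semistable Higgs sheaf of constant rank $N$. Higgs sheaves are pure one-dimensional sheaves on $\mathbb P(\wl\oplus\sO)$ that avoid the section at infinity. By \cite[I, Thm.~1.21 and II, Lemma 6.8]{Sim}, we have $\sX=[R/\GL(V)]$ with a good quotient $R\to X$. Here $X$ is open in the relatively projective moduli space $\overline X$ of semistable sheaves on $\mathbb P(\wl\oplus\sO)$.

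Let $\sG$ be the stack of Gieseker Higgs bundles whose pushforward to the stabilization lies in $\sX$. As $\varphi^*\wl=\wl$, it has a Hitchin morphism $H:\sG\to\cA$.

\begin{lemma}\label{lem:gieseker}
The morphism $\sG\to\sX$ is representable and projective, and it is an isomorphism over $\cM_{g,n}$. It has a relatively ample line bundle $\cL$ whose restriction over $\cM_{g,n}$ descends to $X$.
\end{lemma}

\begin{proof}
Projectivity is in \cite[\S\S2.2, 2.3]{DH}, following \cite{NS,Sch}. We recall the argument in order to exhibit $\cL$. Let $F$ be a family of torsion-free sheaves of rank $N$ on stable curves $\overline C$ over an affine Noetherian base. After twisting by a power of $\wl$, choose a surjection $\sO^M\to F$. Consider stable pointed maps $C\to\overline C\times\mathrm{Gr}(M,N)$ of the same degree as $F$, whose first component $\varphi$ is the stabilization. Let $E$ be the pullback of the universal quotient. Then $R^1\varphi_*E=0$, so $\varphi_*E$ is flat over the base and commutes with base change. The Gieseker bundles over $F$ correspond to those maps for which $\sO^M\to\varphi_*E$ induces an isomorphism $F\to\varphi_*E$.

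Factoring through $F$ is a closed condition. Inducing an isomorphism is then an open condition, and it is also stable under specialization. Indeed, over a discrete valuation ring the cokernel of $F\hookrightarrow\varphi_*E$ has finite length. It splits off because $F$ has depth two at closed points, and so it vanishes by flatness. Thus the Gieseker bundles over $F$ form a proper stack. The corresponding maps are closed immersions \cite{NS}, so this stack is a closed subscheme of a Hilbert scheme. Hence the determinant of cohomology $\cL_0$ of $(\det E\otimes(\wl)^a)^b$ is relatively ample for suitable $a,b$. Finally, a Higgs field on $F$ lifts to $E$, uniquely, if and only if its pullback preserves the kernel of $\varphi^*F\to E$. This is a closed condition.

Let $w$ be the weight of the scalars on $\cL_0$, and put $\cL=\cL_0^N\otimes(\det E_{\sigma_1})^{-w}$. On a smooth curve, an automorphism of $E$ acts on the fiber of $\cL$ through a power of its determinant. Scalars act trivially, so this power is zero. Therefore $\cL$ descends over $\cM_{g,n}$ \cite[Thm.~10.3]{Alp}.
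\end{proof}

Let $\sG^{ss}\subset\sG$ be the GIT semistable locus of $\cL$ relative to $X$. It contains all of $\sG$ over $\cM_{g,n}$. It has a good moduli space $\GHiggs$, which is projective over $X$: this is the relative Proj of the sum of the pushforwards of the powers of $\cL$.

\begin{prop}\label{prop:proper}
The morphism $H:\sG\to\cA$ is universally closed, and $H:\GHiggs\to\cA$ is proper.
\end{prop}

\begin{proof}
Let $\Sigma\subset\overline X\times_{\Mbar}\cA$ be the closed set of pairs $(F,P)$ such that the support of $F$ lies in the spectral curve of $P$. It is proper over $\cA$ and is contained in $X\times_{\Mbar}\cA$. Both $\sG$ and $\GHiggs$ are universally closed over $X$, hence over $X\times_{\Mbar}\cA$, and both map into $\Sigma$. Moreover $\GHiggs$ is separated and of finite type over $\Mbar$.
\end{proof}

\begin{notn}
We write $\sG^{\cO}\subset\sG$ for the closed substack where the $i$-th residue lies in $\overline{\cO}_i$ for all $i$. We write $\GHiggs^{\cO}\subset\GHiggs$ for the good moduli space of $\sG^{\cO}\cap\sG^{ss}$. Its restriction to $\cM_{g,n}$ is $\Higgs^{\cO}$.
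\end{notn}

\section{Residues and dimension estimates}

In this section we encode conjugacy classes by flags. We then bound the dimensions of the fibers and of the image of the Hitchin morphism.

\subsection{Parabolic Higgs sheaves}

Fix positive integers $\ell_1,\dots,\ell_n$. Let $\Lambda$ be the lattice of integer vectors $\gamma=(r;m_{ia})$, $1\leq a\leq\ell_i$, with $\sum_am_{ia}=r$ for every $i$. We call $\gamma$ a \emph{type} if its rank $r$ is positive and all $m_{ia}\geq0$. Define an even bilinear form and a function $p$ by
\[
\gamma\cdot\gamma'=(2g-2+n)rr'-\sum_{i,a}m_{ia}m'_{ia},\qquad p(\gamma)=1+\tfrac12\gamma^2 .
\]
For a type we have $p(\gamma)=r^2(g-1)+1+\sum_if_i$, where $f_i=\frac12(r^2-\sum_am_{ia}^2)$ is the dimension of the $i$-th flag variety. The form is negative definite on vectors of rank zero. Applying this to $r'\gamma-r\gamma'$ gives, for any two types,
\begin{equation}\label{eq:hodge}
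2\,\gamma\cdot\gamma'\ \geq\ \frac{r'}{r}\,\gamma^2+\frac{r}{r'}\,\gamma'^2,\quad\text{with equality only if they are proportional.}
\end{equation}

\begin{defn}[Parabolic Higgs sheaves]
A \emph{parabolic Higgs sheaf with eigenvalues} $\xi=(\xi_{ia})$ is a Higgs sheaf $F$ with filtrations $F_{\sigma_i}=F_i^0\supset\dots\supset F_i^{\ell_i}=0$, such that the residue $R_i$ at $\sigma_i$ satisfies $(R_i-\xi_{ia})F_i^{a-1}\subset F_i^a$. Its type is given by its rank and the numbers $m_{ia}=\dim F_i^{a-1}/F_i^a$. It is \emph{(semi)stable} if the underlying Higgs sheaf is. It is \emph{simple} if the only endomorphisms that preserve the flags and commute with $\phi$ are scalars.
\end{defn}

Jordan--H\"older factors inherit flags, and their types add up to the type of $F$. For a sheaf of nonconstant rank, the type records the multirank. We then define $\gamma\cdot\gamma'$ and $p(\gamma)$ with $\sum_vr_vr'_v\deg\wl|_{C_v}$ in place of $(2g-2+n)rr'$.

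\begin{notn}[The data attached to $\cO$]\label{notn:data}
Given $R\in\cO_i$, list the roots of its minimal polynomial with multiplicity as $\xi_{i1},\dots,\xi_{i\ell_i}$. Filter $k^N$ by the images of the products $\prod_{b\leq a}(R-\xi_{ib})$. This attaches to $\cO$ a type $\beta$ and eigenvalues $\xi$. We have $\dim\cO_i=2f_i$, so $p(\beta)=p$. Let $\widetilde{\cO}_i$ be the smooth variety of pairs of a flag of this type and a compatible endomorphism. The projective morphism $\widetilde{\cO}_i\to\overline{\cO}_i$ is an isomorphism over $\cO_i$. The variety $\overline{\cO}_i$ is normal and Cohen--Macaulay, with rational singularities \cite{KP}.
\end{notn}

For any type $\beta$ of rank $N$, put
\[
\fm_\beta=\{\xi:\textstyle\sum m_{ia}\xi_{ia}=0\},\qquad T_\beta=\Mbar\times\fm_\beta .
\]
Let $\sP_\beta\to T_\beta$ be the stack of objects of $\sG$ equipped with eigenvalues and flags of type $\beta$. Let $\sP_{\beta,\xi}$ be its fiber over $\xi\in\fm_\beta$. For types of smaller rank we use the same notation and the same $\eta$. The stack $\sP_\beta$ is projective over $\sG\times\fm_\beta$. Hence $H:\sP_\beta\to\cA\times\fm_\beta$ is universally closed. For the data attached to $\cO$, forgetting the flags is a proper surjection $f:\sP_{\beta,\xi}\to\sG^{\cO}$.

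\subsection{Local structure}

\begin{lemma}\label{lem:local}
Write $p=p(\beta)$.
\begin{enumerate}[(1)]
\item Locally, $\sP_\beta$ is cut out by some number $c$ of equations in a stack that is smooth of relative dimension $2p-1+c$ over $\Mss\times\fm_\beta$.
\item For the data attached to $\cO$, the stack $\sG^{\cO}$ is locally cut out by $c$ equations in a Cohen--Macaulay stack of dimension $\dim\Mbar+2p-1+c$. Their pullbacks along a flat base change of $\prod\widetilde{\cO}_i\to\prod\overline{\cO}_i$ cut out $\sP_{\beta,\xi}$.
\item At simple points, $\sP_\beta\to\Mss\times\fm_\beta$ is smooth of relative dimension $2p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vector bundles form a smooth stack of relative dimension $N^2(g-1)$ over $\Mss$. Over it, choose the flags and residues in case (1), and the residues alone in case (2). For given eigenvalues this adds $2\sum f_i$ dimensions. Locally, choose a sufficiently ample divisor $\Delta$ that avoids nodes and markings. Higgs fields with the chosen residues and with extra poles along $\Delta$ form an affine bundle of rank $N^2(g-1)+N^2\deg\Delta$. The equations say that the polar part along $\Delta$ vanishes. The traces of the chosen residues add up to zero, so by the residue theorem this polar part lies in a subbundle of rank $c=N^2\deg\Delta-1$. This proves (1) and (2).

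Let $\cE$ be the sheaf of flag-preserving endomorphisms, and put $\cE^D=\mathcal{H}om(\cE,\omega_C)$. Deformations relative to $\Mss\times\fm_\beta$ are governed by the self-dual complex $[\phi,-]:\cE\to\cE^D$, as in \cite{BR,Yok}. At a simple point $\bH^0$ is a line, so the trace $\bH^2\to H^1(\omega_C)$ is an isomorphism. The trace of an obstruction is the obstruction to lifting $\tr\phi$ with the prescribed residues, and this vanishes on $\fm_\beta$. The relative dimension is $\dim\bH^1-1=1-2\chi(\cE)=2p-1$.
\end{proof}

In particular, a stable locally free parabolic Higgs sheaf of type $\beta$ deforms to a stable one on the generic curve. We may either keep its eigenvalues or make them generic in $\fm_\beta$.

\begin{lemma}\label{lem:hom}
Let $G$ and $F$ be parabolic Higgs sheaves of types $\gamma,\beta\in\Lambda$ with the same eigenvalues. Suppose that $G$ is stable and locally free, and that $F$ is semistable. If $\gamma\cdot\beta<0$, then the Higgs sheaf $G$ is a Jordan--H\"older factor of $F$.
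\end{lemma}

\begin{proof}
Consider the sheaf of maps $G\to F$ that send $G_i^a$ into $F_i^a$, and the sheaf of maps $G\to F\otimes\wl$ whose residues send $G_i^{a-1}$ into $F_i^a$. The commutator with the Higgs fields maps the first to the second. The resulting complex has Euler characteristic $-\gamma\cdot\beta>0$. Its $\bH^0$ is $\Hom(G,F)$ and its $\bH^2$ is dual to $\Hom(F,G)$. So there is a nonzero map in one of the two directions.
\end{proof}

\subsection{Fibers of the Hitchin morphism}

\begin{prop}\label{prop:fibers}
The fibers of $H:\sP_\beta\to\cA\times\fm_\beta$ have dimension at most $p(\beta)-1$.
\end{prop}

\begin{proof}
We may fix the semistable curve $C$, and we drop all stability conditions. Scaling $(\phi,\xi)$ to zero and using semicontinuity, we reduce to the stack of nilpotent parabolic Higgs bundles with $\xi=0$.

Suppose first that $C$ is smooth, of any genus. We follow \cite{Lau,Gin}. The stack of bundles with flags is smooth of dimension $p(\beta)-1$; let $Y$ be a smooth chart of it. Higgs fields lie in $H^1(\cE)^*$, so the nilpotent ones form a closed subset of $T^*Y$. Let $Z$ be one of its components. On a dense open subset of $Z$, the kernels of the powers of $\phi$ are subbundles in constant relative position to the flags. A tangent vector to $Z$ then deforms the bundle with its flags by a cocycle $u$ that preserves these kernels. Hence $\tr(u\phi)=0$. By generic smoothness, $Z$ lies generically in the conormal bundle of its image in $Y$. So $\dim Z\leq\dim Y$, as required.

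For nodal $C$ we glue as in \cite[\S3.4]{DH}. Stratify by the nilpotent classes $\cN_x$ of $\phi$ at the nodes $x$. Pull back to the normalization, whose components have genera $g_v$. Add the flags of Notation \ref{notn:data} at both preimages of each node. By the smooth case, the resulting objects form a stack of dimension at most
\[
N^2\sum_v(g_v-1)+\sum_if_i+\sum_x\dim\cN_x .
\]
The gluings at $x$ form a torsor under a group of dimension $N^2-\dim\cN_x$. The total is $N^2(g-1)+\sum f_i=p(\beta)-1$.
\end{proof}

Together with Lemma \ref{lem:local}(1), this gives the following.

\begin{coroll}\label{cor:lower}
Every irreducible component of a fiber of $\sP_\beta\to T_\beta$ has Hitchin image of dimension at least $p(\beta)$.\qed
\end{coroll}

\subsection{The image of the Hitchin morphism}

Let $C$ be a stable curve with normalization $\nu$, and let $G$ be a Higgs sheaf on it. Put $\widetilde G=\nu^*G/\text{torsion}$. At a node $x$ with branches $x^\pm$, the completion of $G$ is $\sO^{a_x}\oplus\sO_{x^+}^{\,b_x^+}\oplus\sO_{x^-}^{\,b_x^-}$. Thus the two fibers $\widetilde G_{x^\pm}$ have a common quotient $Q_x$ of dimension $a_x$, with kernels $K_x^\pm$ of dimensions $b_x^\pm$. The sheaf $G$ consists of the sections of $\widetilde G$ that agree in each $Q_x$.

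Trivialize the fiber of $\wl$ at $x$. Then $\phi$ preserves $K_x^\pm$, and it induces the same endomorphism of $Q_x$ from both sides. Let $c_x^\pm$ be its characteristic polynomial on $K_x^\pm$. Put $b(G)=\frac12\sum_x(b_x^++b_x^-)$, which vanishes exactly when $G$ is locally free.

\begin{lemma}\label{lem:stableimage}
Consider the stable parabolic Higgs sheaves $G$ on $C$ with given type $\gamma$, given eigenvalues and given polynomials $c_x^\pm$. Their characteristic polynomials form a set of dimension at most $p(\gamma)-b(G)$. In particular, $p(\gamma)\geq b(G)$ whenever such a $G$ exists.
\end{lemma}

\begin{proof}
Order the roots of each $c_x^\pm$. Choose invariant full flags in the $K_x^\pm$ on which the eigenvalues appear in that order. Let $\cE\subset\mathcal{E}nd(G)$ be the torsion-free sheaf of endomorphisms preserving these flags and the flags at the markings. Its colength in $\nu_*\mathcal{E}nd(\widetilde G)$ at a node is
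\[
a^2+ab^++ab^-+\binom{b^+}2+\binom{b^-}2=\tfrac12(a+b^+)^2+\tfrac12(a+b^-)^2-\tfrac12(b^++b^-),
\]
and its colength at $\sigma_i$ is $f_i$. Riemann--Roch gives $1-\chi(\cE)=p(\gamma)-b(G)$.

The dual $\cE^D$ consists of logarithmic Higgs fields on $\widetilde G$. Their residues preserve all the flags, act as zero on the graded pieces at the markings and in the $K^\pm_x$, and are opposite on each $Q_x$. These are exactly the differences of two Higgs fields with the prescribed data. So first-order deformations with fixed data are classified by $\bH^1$ of the self-dual complex $[\phi,-]:\cE\to\cE^D$. Since $G$ is stable, $\bH^0$ and $\bH^2$ are lines. Hence $\dim\bH^1=2(p(\gamma)-b(G))$.

Let $\cK$ and $\cQ$ be the kernel and cokernel of the complex, and put $\overline{\cQ}=\cQ/\text{torsion}$. There is an exact sequence
\[
0\to H^1(\cK)\to\bH^1\to H^0(\cQ)\to0 .
\]
Self-duality gives $\overline{\cQ}^D=\cK$. Therefore $h^1(\cK)=h^0(\overline{\cQ})\leq h^0(\cQ)$, and so $h^0(\overline{\cQ})\leq\frac12\dim\bH^1$.

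The derivative of $\tr\phi^j$ is $\dot\phi\mapsto j\tr(\phi^{j-1}\dot\phi)$. This map of sheaves kills commutators and has a torsion-free target. So the differential of the characteristic polynomial factors through $H^0(\overline{\cQ})$. The lemma follows by generic smoothness.
\end{proof}

\begin{notn}
For given $(\beta,\xi)$, let $I_C\subset\cA_C$ be the constructible set of those points that are characteristic polynomials of semistable parabolic Higgs sheaves on $C$ of type $\beta$ with eigenvalues $\xi$. It contains the Hitchin image of the fiber of $\sP_\beta$ over $(C,\xi)$, and equals it if $C$ is smooth.
\end{notn}

\begin{prop}\label{prop:image}
The part of $I_C$ that comes from sheaves whose Jordan--H\"older factors have types $\gamma_1,\dots,\gamma_s$ has dimension at most $\sum_jp(\gamma_j)$.
\end{prop}

\begin{proof}
We may fix the numbers $b^\pm_{j,x}$ of the factors $G_j$. A point of $\cA_C$ restricts to the same polynomial on the two branches at a node $x$. Cancelling the contributions of the spaces $Q_x$, we get
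\[
\prod_jc_{j,x}^+=\prod_jc^-_{j,x}.
\]
A monic polynomial has finitely many monic factorizations. So the tuples $(c_{j,x}^\pm)$ satisfying these relations form a variety of dimension $\sum_jb(G_j)$. For each such tuple, Lemma \ref{lem:stableimage} bounds the dimension of the set of characteristic polynomials by $\sum_j(p(\gamma_j)-b(G_j))$.
\end{proof}

\section{The Hitchin base}

In this section we construct the base over all of $T_\beta$. We first describe it at the generic point, and then show that it extends.

\subsection{Generic eigenvalues}

Write $\beta=d\beta_0$ with $\beta_0$ primitive in $\Lambda$. Let $t_0=(C,\xi)$ be the geometric generic point of $T_\beta$. For each $i$ the $\xi_{ia}$ are distinct. Any type with $\sum m_{ia}\xi_{ia}=0$ is a multiple of $\beta_0$. In particular, if $(\beta,\chi)$ is primitive, then every semistable object of type $\beta$ over $t_0$ is stable.

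Let $\gamma=(r;m_{ia})$ be a positive multiple of $\beta_0$. Let $W_\gamma$ be the vector space of polynomials $\sum_{j=0}^ra_j\lambda^{r-j}$, with $a_j\in H^0(C,(\wl)^j)$, that vanish to order at least $m_{ia}$ at each point $(\sigma_i,\xi_{ia})$ of the total space of $\wl$. Let $V_\gamma\subset W_\gamma$ be the affine subspace $\{a_0=1\}$. For a parabolic Higgs bundle of type $\gamma$, the matrix $\lambda-\phi$ has corank $m_{ia}$ at $(\sigma_i,\xi_{ia})$. Its characteristic polynomial therefore lies in $V_\gamma$.

\begin{defn}
A type $\beta$ is \emph{realizable} if $\beta^2\geq-2$ and $V_\beta\neq\emptyset$. It is \emph{multiple isotropic} if $\beta^2=0$ and $d>1$.
\end{defn}

The type of a stable locally free object is realizable, by Lemmas \ref{lem:local} and \ref{lem:stableimage}. So every type is realizable when $g\geq1$: take a stable vector bundle of coprime rank and degree, with $\phi=0$ and $\xi=0$.

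\begin{lemma}\label{lem:generic}
Let $\beta$ be realizable.
\begin{enumerate}[(1)]
\item Every irreducible member of $V_\beta$ is the characteristic polynomial of a stable object of type $\beta$, with any prescribed Euler characteristic.
\item If $\beta$ is not multiple isotropic, then $\dim V_\beta=p(\beta)$ and the general member of $V_\beta$ is irreducible.
\item If $\beta^2=0$, then $V_{\beta_0}$ is a line. Stable objects of type $\beta$ and Euler characteristic $\chi$ exist over $t_0$ if and only if $(\beta,\chi)$ is primitive. In that case their characteristic polynomials form a dense subset of $\{P^d:P\in V_{\beta_0}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in V_\gamma$. Since $\sum_am_{ia}=r$, the multiplicity of its spectral curve at $(\sigma_i,\xi_{ia})$ equals the local intersection number with the fiber. The same is then true for each branch. By the residue theorem, each irreducible factor of $P$ therefore lies in $V_{\gamma'}$ for some multiple $\gamma'$ of $\beta_0$. Moreover, if $z$ is a local parameter at $\sigma_i$, then $(\lambda-\xi_{ia})/z$ is regular on the normalization of each such branch. So if $P$ is irreducible, any line bundle on the normalized spectral curve pushes forward to a stable Higgs bundle with semisimple residues, of type $\gamma$. This proves (1). By Lemma \ref{lem:stableimage}, it also shows that the irreducible members of $V_\gamma$ form a set of dimension at most $p(\gamma)$.

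The space $W_\gamma$ is defined by $\sum\binom{m_{ia}+1}2$ linear conditions in a space of dimension $1+\sum_{j=1}^r(j(2g-2+n)+1-g)$. Among these conditions we may take the $n$ equations $\operatorname{res}_{\sigma_i}a_1=-a_0\sum_am_{ia}\xi_{ia}$, whose sum holds identically. Counting gives
\begin{equation}\label{eq:count}
\dim W_\gamma\geq p(\gamma)+1 .
\end{equation}

In case (2), either $d=1$ or $\beta_0^2\geq2$. If $d=1$, all members of $V_\beta$ are irreducible. If $\beta_0^2\geq 2$, then $\sum p(\gamma_j)<p(\beta)$ for every proper decomposition of $\beta$ into positive multiples $\gamma_j$ of $\beta_0$. So the reducible members form a set of dimension less than $p(\beta)$. In both cases (2) follows from \eqref{eq:count}.

In case (3), the first paragraph gives $\dim V_\beta\leq d$ and $\dim V_{\beta_0}\leq1$. By \eqref{eq:count} there are linearly independent $P_0,Q\in W_{\beta_0}$. The $d+1$ products $P_0^jQ^{d-j}$ are independent, so they form a basis of $W_\beta$. As $V_\beta\neq\emptyset$, we may take $P_0$ monic and $Q$ of smaller degree. Thus $V_{\beta_0}=\{P_0+uQ\}_{u\in\mathbb A^1}$, and every member of $V_\beta$ is a product of $d$ members of this line.

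We now use the spectral surface of \cite{DDP}. Blow up the points $(\sigma_i,\xi_{ia})$ in the total space of $\wl$, and remove the strict transforms of the fibers over the markings. The resulting surface $S$ has trivial canonical bundle. It is affine over $C$, and near $\sigma_i$ it is obtained by adjoining $z^{-1}\prod_a(\lambda-\xi_{ia})$. So parabolic Higgs bundles with eigenvalues $\xi$ are the same as pure one-dimensional sheaves on $S$ with proper support.

The strict transforms $\Gamma_u\subset S$ of the curves $P_0+uQ=0$ are integral and proper, and their intersection number is $\beta_0^2=0$. They are therefore the fibers of a function $u$ on an open subset of $S$, and the general one is smooth of genus one. On a stable object of type $\beta$, the function $u$ acts as a scalar. The object is thus a stable sheaf of rank $d$ on a single $\Gamma_u$. If stable objects exist, they exist for general $u$, by Corollary \ref{cor:lower}. A smooth curve of genus one carries a stable bundle of rank $d$ and Euler characteristic $\chi$ if and only if $\gcd(d,\chi)=1$ \cite{At}. This proves (3).
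\end{proof}

\subsection{Extension to all curves and all eigenvalues}

\begin{thm}\label{thm:base}
Let $\beta$ be realizable and not multiple isotropic. Then the closure $B_\beta$ of $V_\beta$ in $\cA\times\fm_\beta$ is an affine subbundle of rank $p(\beta)$ over $T_\beta$.
\end{thm}

\begin{proof}
The statement does not involve $\chi$, so we take $\chi=1$, with a corresponding generic $\eta$. A Jordan--H\"older factor has Euler characteristic $\rho/N\in\mathbb Z$. Hence all semistable sheaves of rank $N$ are stable, and all points of $\sP_\beta$ are simple. By Lemma \ref{lem:local}, $\sP_\beta$ is flat over $T_\beta$. By Lemma \ref{lem:generic}, it is nonempty.

We claim that $\sP_\beta\to T_\beta$ is surjective. The image of $\sP_\beta$ in $\cA\times\fm_\beta$ is closed. It is invariant under the scaling action of $\Gm$, which contracts $\cA\times\fm_\beta$ to the zero section. Its intersection with the zero section is therefore the image of $\sP_\beta$ in $\Mbar$. This last image is thus closed, open and nonempty, so it is all of $\Mbar$. It follows that the image of $\sP_\beta$ in $T_\beta$ is an open $\Gm$-invariant set containing $\Mbar\times\{0\}$. This proves the claim.

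The space $W_\beta$ defines a rational section over $T_\beta$ of the Grassmann bundle of $(p(\beta)+1)$-planes in $\sO\oplus\cA$. Let $T'$ be the closure of its graph, with tautological bundle $W'$. Then $T'$ is integral, and $T'\to T_\beta$ is representable, proper and birational. By flatness, the generic fiber of $\sP_\beta\times_{T_\beta}T'\to T'$ is dense. So the characteristic polynomial of every point of this stack lies in $W'$.

Let $t'\in T'$ lie over $t\in T_\beta$. The Hitchin image of the fiber of $\sP_\beta$ over $t$ is nonempty, and it has dimension at least $p(\beta)$ by Corollary \ref{cor:lower}. It lies in the monic part of $W'_{t'}$, so it spans $W'_{t'}$. Hence $t'$ is determined by $t$. Since $T_\beta$ is normal, Zariski's main theorem gives $T'=T_\beta$. Every fiber of $W'$ contains a monic polynomial, so the monic part of $W'$ is an affine subbundle. It is $B_\beta$.
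\end{proof}

If $\beta$ is realizable and multiple isotropic, then $\beta_0$ is realizable by Lemma \ref{lem:generic}(3). We then define $B_\beta$ as the image of $B_{\beta_0}$ under the closed immersion $P\mapsto P^d$. In every case $B_\beta$ is closed in $\cA\times\fm_\beta$ and is an affine bundle of rank $p(\beta)$ over $T_\beta$.

\begin{coroll}\label{cor:nonempty}
Let $\beta$ be realizable. If $\beta^2=0$, assume that $(\beta,\chi)$ is primitive. Then $H(\sP_\beta)\supset B_\beta$. In particular, all fibers of $\sP_\beta\to T_\beta$ are nonempty.
\end{coroll}

\begin{proof}
The image is closed, and it contains the generic point of $B_\beta$ by Lemma \ref{lem:generic}.
\end{proof}

\section{Flatness of Hitchin morphisms}

In this section we bound $\dim I_C$ on the boundary and prove the main theorems. Except in Subsection \ref{subsec:smooth}, $(\beta,\xi)$ denotes the data attached to $\cO$, and $p=p(\beta)$.

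If $\Higgs^{\cO}$ is nonempty, then it is nonempty over the generic curve, because stable summands deform. In that case we write $h$ for the dimension of $I_C$ on the generic curve. We have $h\geq p$ by Corollary \ref{cor:lower}, and expected dimension means $h=p$.

\subsection{Genus at least two}

\begin{lemma}\label{lem:highgenus}
If $g\geq2$ and the stable curve $C$ has $\delta$ nodes, then $\dim I_C\leq p+\max(0,\delta-1)$.
\end{lemma}

\begin{proof}
Let $C'$ be obtained from $C$ by deleting all rational tails. Put $\kappa_v=\deg\omega_{C'}|_{C_v}\geq0$ for the components of $C'$, and $\kappa_v=0$ for the others. Let $\gamma_1,\dots,\gamma_s$ be the types of the Jordan--H\"older factors of a semistable sheaf of type $\beta$. By (B1) and (B2), any two of them satisfy
\[
\gamma\cdot\gamma'=\sum_v\kappa_vr_vr'_v+\sum_i\sum_{a\neq b}m_{ia}m'_{ib}\geq0 .
\]
Join $j\neq l$ by an edge when $\gamma_j\cdot\gamma_l>0$, and let $q$ be the number of connected components of this graph. There are at least $s-q$ edges, so
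\[
\sum_jp(\gamma_j)=p+s-1-\sum_{j<l}\gamma_j\cdot\gamma_l\leq p+q-1 .
\]
By Proposition \ref{prop:image}, it suffices to show $q\leq\max(1,\delta)$.

By (B2) and (B3), each factor has $\sum\kappa_vr_v=(2g-2)\rho>0$. So it has positive rank on some component with $\kappa_v>0$. Two factors that share such a component are joined. If the component carrying $\sigma_1$ has $\kappa_v>0$, then $q=1$ by (B1). Otherwise $q$ is less than the number of components of $C$, and so $q\leq\delta$.
\end{proof}

\subsection{Genus at most one}

In this subsection $g\leq1$, so the types of all Jordan--H\"older factors lie in $\Lambda$. Part (2) of the next lemma is the classical argument that a nef and big divisor on a surface is numerically connected.

\begin{lemma}\label{lem:numerical}
Let $\alpha=\gamma_1+\dots+\gamma_s$ be a sum of types. Suppose that $\alpha\cdot\gamma_j\geq0$ whenever $\gamma_j^2<0$. Then $\alpha^2\geq0$, and the following hold.
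\begin{enumerate}[(1)]
\item If $\alpha^2=0$, then each $\gamma_j$ has negative square or is proportional to $\alpha$.
\item If $\alpha^2>0$, then $\sum p(\gamma_j)\leq p(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ and $r_j$ be the ranks. If $\alpha^2<0$, then \eqref{eq:hodge} and the hypothesis give $\alpha\cdot\gamma_j\geq\frac{r_j}{2r}\alpha^2$ for all $j$. Summing gives $\alpha^2\geq\frac12\alpha^2$, a contradiction. So $\alpha^2\geq0$, and then $\alpha\cdot\gamma_j\geq0$ for all $j$ by \eqref{eq:hodge}. If $\alpha^2=0$, all these products vanish, and (1) follows from \eqref{eq:hodge}.

Suppose $\alpha^2>0$. The form is negative definite on a sublattice of corank one, hence also on $\alpha^\perp$. Let $\gamma$ be a nonzero proper partial sum, and put $x=\alpha\cdot\gamma\in[0,\alpha^2]$. Then $\gamma^2\leq x^2/\alpha^2\leq x$. Equality throughout would force $\gamma\in\{0,\alpha\}$. Thus $\gamma\cdot(\alpha-\gamma)\geq1$. We can therefore order the $\gamma_j$ so that each one after the first pairs positively with the sum of the preceding ones. Now apply repeatedly the identity $p(\gamma+\gamma')=p(\gamma)+p(\gamma')+\gamma\cdot\gamma'-1$.
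\end{proof}

\begin{defn}[Rigid types]
A type $\gamma$ of rank at most $N$ is \emph{rigid} if $\gamma^2<0$ and some stable curve carries a stable parabolic Higgs sheaf of type $\gamma$ with eigenvalues $\xi$.
\end{defn}

Rigid types exist only in genus $0$. By Lemma \ref{lem:stableimage}, a rigid type has $p(\gamma)=0$, and stable sheaves of that type are locally free. In particular they deform to the generic curve, and $\gamma$ is realizable.

\begin{lemma}\label{lem:rigid}
Let $\gamma$ be rigid. Every stable curve $C$ carries a stable locally free parabolic Higgs sheaf $G_C$ of type $\gamma$ with eigenvalues $\xi$. Its underlying Higgs bundle is unique, and the conjugacy classes of its residues do not depend on $C$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:nonempty}, $C$ carries a semistable sheaf of type $\gamma$ with eigenvalues $\xi$. Suppose that it has $s\geq2$ factors, of types $\gamma_j$. If $\gamma_j^2<0$, then the generic curve carries stable objects of both types $\gamma$ and $\gamma_j$. Their ranks differ, so $\gamma\cdot\gamma_j\geq0$ by Lemma \ref{lem:hom}. Lemma \ref{lem:numerical} now gives $\gamma^2\geq0$, a contradiction. So the sheaf is stable. Uniqueness follows from Lemma \ref{lem:hom}.

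The matrices that admit a flag with the given multiplicities and eigenvalues at $\sigma_i$ form an irreducible variety of dimension at most $2f_i$. It contains finitely many conjugacy classes, so one of them is dense. Suppose that some residue of $G_C$ lay in a smaller class. With the flags of Notation \ref{notn:data}, $G_C$ would then have a type $\gamma'$ with $p(\gamma')<p(\gamma)=0$. This contradicts Lemma \ref{lem:stableimage}.
\end{proof}

\begin{prop}\label{prop:lowgenus}
Let $g\leq1$ and $\Higgs^{\cO}\neq\emptyset$. Then $\dim I_C\leq h$ for every stable curve $C$. Moreover, one of the following holds.
\begin{enumerate}[(a)]
\item There are a rigid type of rank less than $N$ and classes $\cO'$ such that $F\mapsto G_C\oplus F$ is a bijection $\Higgs^{\cO'}_C\to\Higgs^{\cO}_C$ on every smooth curve $C$.
\item We have $h=p$.
\item We have $\beta^2=0$ and $(\beta,\chi)=e(\beta',\chi')$, with $e\geq2$ and $(\beta',\chi')$ primitive. Let $\cO'$ be the classes with data $(\beta',\xi)$. Then $(\cO',\chi')$ is of expected dimension. On every smooth curve $C$, the direct sum $(\Higgs_C^{\cO'})^e\to\Higgs^{\cO}_C$ is surjective, and the strictly semistable points of $\Higgs^{\cO'}_C$ have finitely many characteristic polynomials.
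\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $N$.

\emph{Case 1: some rigid type $\gamma$ of rank less than $N$ has $\beta\cdot\gamma<0$.} By Lemmas \ref{lem:hom} and \ref{lem:rigid}, every semistable sheaf of type $\beta$ on a stable curve $C$ has associated graded object $G_C\oplus F$ for some $F$. The residues of this sum still lie in the $\overline{\cO}_i$.

Let $R_i$ be the $i$-th residue of $G_C$. Consider the nonempty set of matrices $R'$ with $R_i\oplus R'\in\overline{\cO}_i$. It is defined by fixing the characteristic polynomial and by bounding the ranks of the powers $(R'-c)^j$ from above, for each eigenvalue $c$. These ranks form convex nonincreasing sequences in $j$, and the pointwise maximum of such sequences is again one. So the set is the closure of a single class $\cO'_i$. This proves (a).

The characteristic polynomial of $G_C$ matches across the nodes, since $G_C$ is locally free. It follows that multiplication by it identifies the set $I_C$ for $\cO'$ with the set $I_C$ for $\cO$, on every stable curve. The bound follows by induction.

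\emph{Case 2: there is no such type.} Then Lemma \ref{lem:numerical} applies to the types $\gamma_1,\dots,\gamma_s$ of the factors of any strictly semistable sheaf of type $\beta$. If $\beta^2\neq0$, then this lemma and Proposition \ref{prop:image} give $\dim I_C\leq p\leq h$ for all $C$. So the bound and (b) hold.

Suppose $\beta^2=0$, and write $(\beta,\chi)=e(\beta',\chi')$ with $(\beta',\chi')$ primitive. Each $\gamma_j$ is rigid or proportional to $\beta$. In the latter case it is a multiple of $\beta'$, because the factor has slope $\mu$. Thus $\dim I_C\leq e$. If $e=1$, this proves the bound and (b). It also shows that for $e=1$ a strictly semistable sheaf has only rigid factors, so that such sheaves have finitely many characteristic polynomials.

Let $e\geq2$, and let $C$ be smooth. A stable factor of type proportional to $\beta$ deforms to generic eigenvalues, so it has type $\beta'$ by Lemma \ref{lem:generic}(3). Consider the points of $\Higgs^{\cO}_C$ that are direct sums of semistable objects of types $\beta'$ and $(e-1)\beta'$. They form a closed set, because direct sum morphisms between these moduli spaces are finite. Indeed, such morphisms are quasi-finite, the Hitchin morphisms are proper, and multiplication of monic polynomials is finite.

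A parabolic object over the complement of this closed set has only rigid factors. So the corresponding open substack of the fiber of $\sP_\beta$ has finite Hitchin image. Since $p=1$, it is empty by Corollary \ref{cor:lower}. Case 2 also applies to the smaller multiples of $\beta'$, so induction on $e$ gives the surjectivity in (c). The rest of (c) is the case $e=1$. Finally, direct sums show that $h\geq e$, which proves the bound.
\end{proof}

\begin{coroll}\label{cor:expected}
The pair $(\cO,\chi)$ is of expected dimension if $g\geq2$, if $g=1$ and some $\cO_i$ is not scalar, or if $\Higgs^{\cO}$ contains a stable point.
\end{coroll}

\begin{proof}
In the first two cases $\beta$ is realizable and $\beta^2>0$, so $\Higgs^{\cO}\neq\emptyset$ by Corollary \ref{cor:nonempty}. For $g\geq2$, apply Lemma \ref{lem:highgenus}. For $g=1$ and $\beta^2>0$, only alternative (b) of Proposition \ref{prop:lowgenus} is possible. If $g\leq1$ and there is a stable point, then (a) is impossible, and so is (c) by Lemma \ref{lem:generic}(3).
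\end{proof}

\subsection{Flatness in the expected dimension}

\begin{thm}\label{thm:main}
Let $(\cO,\chi)$ be of expected dimension. Then $\beta$ is realizable. Let $\cA^{\cO}\subset\cA$ be the fiber of $B_\beta$ over $\xi$, an affine bundle of rank $p$ over $\Mbar$.
\begin{enumerate}[(1)]
\item The Hitchin morphism factors through a flat morphism $\sG^{\cO}\to\cA^{\cO}$, with Cohen--Macaulay fibers of pure dimension $p-1$. The locus where the residues lie in the classes $\cO_i$ themselves is dense in every fiber.
\item The morphism $H:\GHiggs^{\cO}\to\cA^{\cO}$ is flat, proper and surjective. In particular, $\GHiggs^{\cO}$ is flat over $\Mbar$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the components of $\sP_\beta$.} If $C$ has $\delta$ nodes, then $\dim I_C\leq p+\max(0,\delta-1)$, by Lemma \ref{lem:highgenus} and Proposition \ref{prop:lowgenus}. Such curves have codimension $\delta$ in $\Mbar$. Combining this with Proposition \ref{prop:fibers}, we get two bounds. The fibers of $\sP_{\beta,\xi}$ over smooth curves have dimension at most $2p-1$. The part of $\sP_{\beta,\xi}$ over the boundary has dimension less than $\dim\Mbar+2p-1$.

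Let $Z$ be an irreducible component of $\sP_\beta$ that meets $\sP_{\beta,\xi}$. By Lemma \ref{lem:local}, $\dim Z\geq\dim T_\beta+2p-1$. So the fiber of $Z$ over $\xi$ has dimension at least $\dim\Mbar+2p-1$. By the second bound, this fiber contains a point over a smooth curve. By the first bound, $Z$ dominates $T_\beta$ and has dimension exactly $\dim T_\beta+2p-1$.

Let $\sP^\circ$ be the complement of the components that miss $\sP_{\beta,\xi}$. It is an open neighborhood of $\sP_{\beta,\xi}$. By Lemma \ref{lem:local} it is a local complete intersection.

\emph{Step 2: $\sP^\circ$ maps to $B_\beta$.} By Step 1 we have $V_\beta\neq\emptyset$, and $p=h\geq0$. So $\beta$ is realizable. We claim that the generic points of $\sP^\circ$ are stable and map to $B_\beta$.

Suppose that $\beta$ is not multiple isotropic. By Corollary \ref{cor:lower} and Lemma \ref{lem:generic}(2), each component of the fiber over $t_0$ dominates $V_\beta$. Its generic point then has an irreducible characteristic polynomial, and so is stable.

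Suppose that $\beta$ is multiple isotropic, and write $(\beta,\chi)=e(\beta',\chi')$ with $(\beta',\chi')$ primitive. The type $\beta'$ is realizable, since $V_{\beta_0}\neq\emptyset$. By Corollary \ref{cor:nonempty}, direct sums of $e$ objects of type $\beta'$ show that $h\geq e$. As $h=p=1$, we get $e=1$. So all points over $t_0$ are stable, and the claim follows from Lemma \ref{lem:generic}(3).

By Lemma \ref{lem:local}(3), the Cohen--Macaulay stack $\sP^\circ$ is generically smooth, hence reduced. So it maps to $B_\beta$ scheme-theoretically. Therefore $\sP_{\beta,\xi}$ maps to $\cA^{\cO}$.

\emph{Step 3: forgetting the flags.} By Step 1, $\sP_{\beta,\xi}$ has dimension at most $\dim\Mbar+2p-1$. The same holds for $\sG^{\cO}$, since $f$ is representable and surjective. So the equations of Lemma \ref{lem:local}(2) form a regular sequence on both ambient stacks. In particular, $\sG^{\cO}$ is Cohen--Macaulay of pure dimension $\dim\cA^{\cO}+p-1$.

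The $\overline{\cO}_i$ have rational singularities. The projection formula for the Koszul complex therefore gives $Rf_*\sO_{\sP_{\beta,\xi}}=\sO_{\sG^{\cO}}$. Hence $\sG^{\cO}$ also maps to $\cA^{\cO}$. The fibers have dimension at most $p-1$ by Proposition \ref{prop:fibers}, and $\cA^{\cO}$ is smooth. Miracle flatness gives the first assertion of (1).

There are finitely many tuples $\cO'\neq\cO$ with $\cO'_i\subset\overline{\cO}_i$ for all $i$. Each has a smaller value of $p$. By Proposition \ref{prop:fibers}, $\sG^{\cO'}$ meets every fiber in dimension less than $p-1$. This finishes (1).

\emph{Step 4: the moduli space.} Flatness over a base passes from a stack to its good moduli space \cite[Thm.~4.16(ix)]{Alp}. Properness is Proposition \ref{prop:proper}. The image is open, closed and nonempty, so it is all of $\cA^{\cO}$.
\end{proof}

\subsection{The remaining cases}

We need two facts about moduli spaces on a fixed smooth curve $C$ over $k$. Both come from the standard local description by quivers.

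\begin{lemma}\label{lem:quiver}
\begin{enumerate}[(1)]
\item For any $\cO$, the reduced space underlying $\Higgs^{\cO}_C$ is normal.
\item If $G$ is a stable Higgs bundle, then $F\mapsto G\oplus F$ is a closed immersion between the moduli spaces of semistable meromorphic Higgs bundles of the slope of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ parametrize semistable Higgs bundles with trivializations of all the fibers $E_{\sigma_i}$. Its deformation complex $\mathcal{E}nd(E)(-\sum\sigma_i)\to\mathcal{E}nd(E)\otimes\wl$ is self-dual. It has $\bH^0=0$ by semistability, and hence $\bH^2=0$. So $Y$ is smooth and has no automorphisms. It is a $\GL_N^n$-torsor over $\sX_C$, so it is affine over $X_C$, and $\sX_C$ is smooth. As an open part of the cotangent stack of the stack of framed bundles, $Y$ is symplectic, and the residues form the moment map; compare \cite{Mar}.

(1) Each $\overline{\cO}_i$ is a Hamiltonian reduction of a space of representations of a doubled quiver of type $A$ \cite{KP}, \cite[\S9]{CB3}. Up to nilpotents, $\Higgs^{\cO}_C$ is therefore the Hamiltonian reduction of the product of $Y$ with these spaces, by a product of general linear groups at a central parameter. By the symplectic slice theorem \cite{Los}, its completion at a closed orbit is the completion at the origin of the reduction of the symplectic normal space by the stabilizer.

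A point of this product consists of a Higgs bundle together with vector spaces and linear maps, and its stabilizer is the unit group of its endomorphism algebra. At a closed orbit the stabilizer is reductive, so it has the form $\prod\GL(V_j)$. The normal space is the first cohomology of the deformation complex of this object. That complex is additive in each of its two arguments, so the normal space is a sum of copies of the $\Hom(V_j,V_l)$. Being symplectic, it is a space of representations of a doubled quiver. The reduction of such a space, with its reduced structure, is normal \cite[Thm.~1.1]{CB3}.

(2) The morphism is finite and injective, so it suffices to show that it is surjective on complete local rings. At a polystable $F$, filter the complete local ring of the moduli space by the order of vanishing at $F$ on the smooth stack. By Luna's slice theorem, the associated graded ring is the ring of $\Aut(F)$-invariant polynomials on $\Ext^1(F,F)$. This is a space of quiver representations, and its invariants are generated by traces along oriented cycles \cite{LP}. Each such trace is the restriction of the same trace on $\Ext^1(G\oplus F,G\oplus F)$. So the map is surjective on associated graded rings, and hence surjective.
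\end{proof}

\begin{thm}\label{thm:excess}
Suppose $\Higgs^{\cO}\neq\emptyset$. Then there are data $(\cO',\chi')$ of expected dimension, an integer $e\geq1$, and a bijective closed immersion over $\cM_{g,n}$
\[
\Sym^e\Higgs^{\cO'}\to\Higgs^{\cO},\qquad (F_1,\dots,F_e)\mapsto G\oplus F_1\oplus\dots\oplus F_e .
\]
Here $G$ is a fixed, possibly empty, sum of bundles of rigid types. The space $\Sym^e\cA^{\cO'}$ is a bundle of affine spaces over $\Mbar$, and $\Sym^e\GHiggs^{\cO'}\to\Sym^e\cA^{\cO'}$ is flat, proper and surjective.
\end{thm}

\begin{proof}
If $h=p$, take $e=1$ and $G=0$. Otherwise $g\leq1$, and we use Proposition \ref{prop:lowgenus} and induction on $N$. Direct sum morphisms are finite, so we may check on the fibers over $k$-points of $\cM_{g,n}$ that they are closed immersions.

In case (a), the bundles $G_C$ form a family \'etale locally on $\cM_{g,n}$, by Lemma \ref{lem:local}(3). They thus define a morphism $\Higgs^{\cO'}\to\Higgs^{\cO}$. It is a bijective closed immersion by Lemma \ref{lem:quiver}(2). We conclude by induction.

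In case (c), apply Theorem \ref{thm:main} to $\cO'$. For smooth $C$, the stack $\sG^{\cO'}_C$ is Cohen--Macaulay and flat over a line. Its strictly semistable points lie over a finite set. So the stable points with residues in the $\cO'_i$ are dense, and they are smooth points by Lemma \ref{lem:local}(3). Thus $\Higgs_C^{\cO'}$ is reduced of pure dimension two, with dense stable locus.

It follows that $\Sym^e\Higgs_C^{\cO'}$ is reduced and equidimensional. Its morphism to $(\Higgs_C^{\cO})_{red}$ is finite and surjective. A sum of $e$ stable points has only one preimage, so the morphism is birational. By Lemma \ref{lem:quiver}(1) it is an isomorphism. This gives the closed immersion.

Finally, $e>1$ arises only from case (c), where $\cA^{\cO'}$ has rank one. Then $\Sym^e\cA^{\cO'}$ is a bundle of affine spaces, and the $e$-th fiber power of $\cA^{\cO'}$ is finite and flat over it. So the $e$-th fiber power of $\GHiggs^{\cO'}$ is flat, proper and surjective over $\Sym^e\cA^{\cO'}$. The same holds for its quotient by the symmetric group, since invariants form a direct summand.
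\end{proof}

\subsection{Smooth models with varying eigenvalues}\label{subsec:smooth}

Let $\beta$ be any type of rank $N$ such that $(\beta,\chi)$ is primitive. Choose integers $\theta_{i1}<\dots<\theta_{i\ell_i}$, and put $\theta(\gamma)=\sum\theta_{ia}m_{ia}$. We require $\theta(\beta)=0$, and $\theta(\gamma)\neq0$ for every type $\gamma$ of rank at most $N$ that is not proportional to $\beta$.

Call a semistable parabolic Higgs sheaf of type $\beta$ \emph{$\theta$-stable} if $\theta$ is negative on all its nonzero proper semistable subobjects, with their induced flags. Let $\sP^\theta_\beta\subset\sP_\beta$ be the corresponding open substack.

\begin{thm}\label{thm:smooth}
The stack $\sP^\theta_\beta$ is a $\Gm$-gerbe over its relative moduli space $\GHiggs^\theta_\beta$, which is smooth over $\Mss\times\fm_\beta$. It is nonempty if and only if $\beta$ is realizable, and so it is always nonempty for $g\geq1$. In that case $H:\GHiggs^\theta_\beta\to B_\beta$ is flat, proper and surjective, of relative dimension $p(\beta)$.
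\end{thm}

\begin{proof}
The stack $\sX_\beta$ of semistable parabolic Higgs sheaves of type $\beta$ is projective over $\sX\times\fm_\beta$. The line bundle $\bigotimes\det(F_i^{a-1}/F_i^a)^{-\theta_{ia}}$ is relatively ample on it, and scalars act trivially on this bundle. The one-parameter subgroups that have a limit in $R$ correspond to filtrations by semistable subobjects. By the relative Hilbert--Mumford criterion \cite{GHH}, GIT semistability over $X\times\fm_\beta$ means that $\theta\leq0$ on all such subobjects.

By (B1), a semistable subobject defines a vector $(\rho;m_{ia})\in\Lambda$, and its Euler characteristic is $\mu\rho$. If the subobject is nonzero and proper, this vector is not proportional to $\beta$, by primitivity. So GIT semistability is the same as $\theta$-stability.

A $\theta$-stable object is simple. Indeed, for a nonzero noninvertible endomorphism, $\theta$ would be positive on the coimage and negative on the image. But $\theta$ cannot decrease along a bijection that respects the flags. Thus the $\theta$-stable locus of $\sX_\beta$ is a $\Gm$-gerbe over a space projective over $X\times\fm_\beta$. By Lemma \ref{lem:gieseker}, the same holds for $\sP_\beta^\theta$. The proof of Proposition \ref{prop:proper} shows that $H$ is proper. Lemma \ref{lem:local}(3) shows that $\GHiggs^\theta_\beta$ is smooth of relative dimension $2p(\beta)$ over $\Mss\times\fm_\beta$.

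In particular, $\GHiggs^\theta_\beta$ is reduced and its generic fiber over $T_\beta$ is dense. Over $t_0$, $\theta$-stability is the same as stability. So by Lemmas \ref{lem:stableimage} and \ref{lem:generic}, the space is nonempty exactly when $\beta$ is realizable, and its Hitchin image is then $B_\beta$. The fibers have dimension at most $p(\beta)$ by Proposition \ref{prop:fibers}. Miracle flatness finishes the proof.
\end{proof}

In smooth charts, $\Mss\to\Mbar$ expresses the smoothing parameter of each node as the product of the parameters of the nodes above it. This gives the description of the fibers in Theorem \ref{intro:smooth}.

\subsection{Comparison with the nilpotent case}

Suppose that all the $\cO_i$ are nilpotent. The coefficient $a_j$ then lies in a line bundle $L_j\subset(\wl)^j$ defined by vanishing orders at the markings \cite[\S2]{BDD}. The hypothesis of \cite{BDD} is that $H^1(C,L_j)=0$ on smooth curves for $j\geq2$. It gives $\sum_jh^0(C,L_j)=p$.

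Under this hypothesis, a nonempty $\Higgs^{\cO}$ is of expected dimension, and $\cA^{\cO}$ has fiber $\bigoplus_jH^0(C,L_j)$ over a smooth curve. So $\cA^{\cO}$ is a vector subbundle of $\cA$. Its sheaf of sections is the sum of the pushforwards of the $L_j$, since both sheaves are saturated and they agree generically. By \cite[\S3.2]{DH}, this is the modified Hitchin base of \cite{BDD}.

We end with the two examples mentioned in the introduction.

\begin{example}\label{ex:elliptic}
Let $g=1$, $N=2$, $\chi=1$ and $\cO_i=\{0\}$. On a smooth curve, a semistable Higgs bundle is a stable bundle with a scalar Higgs field. So $\cA^{\cO}$ consists of the polynomials $(\lambda+a)^2$. The base used in \cite{DH} has fiber $H^0(\omega_C)\oplus H^0(\omega_C^2)$, of dimension two. The Hitchin morphism to that base is not flat.
\end{example}

\begin{example}\label{ex:tail}
Let $g\geq2$, $n=N=2$, $\chi=0$ and $\cO_1=\cO_2=\{0\}$. Let $C=C_0\cup_xC_1$, where $C_0$ is smooth and $C_1$ is a rational tail carrying both markings. The bundle $\cA^{\cO}$ is pulled back from $\overline{\cM}_g$. So its fiber at $C$ consists of differentials that are holomorphic on $C_0$.

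Choose a quadratic differential $q$ on $C_0$ with a simple pole at $x$. Take a Higgs bundle on $(C_0,x)$ of Euler characteristic $1$ whose field is the companion matrix of $\lambda^2-q$. On $C_1$ take $\sO\oplus\sO(-1)$, with the nilpotent field given by an isomorphism $\sO(-1)\to\sO\otimes\omega_C|_{C_1}$. Both fields are nonzero and nilpotent at $x$. They glue to a Higgs bundle $E$ on $C$, with $\chi(E)=0$ and with zero residues at the markings. Its characteristic polynomial does not lie in $\cA^{\cO}$.

Hence the stack of all Gieseker Higgs bundles with zero residues is not flat over $\Mbar$, contrary to \cite[\S\S3.1, 3.3]{DH}. Semistability for the polarization $\wl$ does not exclude $E$. Indeed, $E$ has an invariant filtration whose quotients are $\sO_{C_1}(-1)$, a Higgs bundle on $C_0$ with irreducible characteristic polynomial, and $\sO_{C_1}(-1)$. All three have Euler characteristic zero. So Theorem \ref{thm:main}(1) fails for $\eta=0$, and the genericity of the polarization cannot be dropped from it.
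\end{example}

\end{document}
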